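\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\actson}{\curvearrowright}
\newcommand{\sG}{\sigma_{\Gamma}}
\newcommand{\hR}{h^{\mathrm{Rok}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

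\begin{document}
\title{Bases of Independent Processes Relative to Pinsker Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved for sofic entropy, and Seward for Rokhlin entropy, that the part of the Koopman representation which is singular to the regular representation generates no entropy. The orthogonal complement of the outer Pinsker factor therefore embeds in a multiple of the regular representation. We show that the regular representations can be realized by independent random variables. For every free ergodic action of a countably infinite group, this complement has an orthonormal basis which is permuted freely by the group and in which each orbit is an i.i.d.\ family, independent of the outer Pinsker factor. The variables can be chosen Gaussian exactly when the group is nonamenable or the relative entropy is infinite. For an arbitrary action, a Gaussian basis exists after taking the product with a Bernoulli shift. It follows that singularity in Hayes's theorem can be weakened to orthogonality to i.i.d.\ processes. For amenable groups this weaker hypothesis is also necessary for zero relative entropy.
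\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a probabilistic form to the spectral theorems of entropy theory. These begin with Rokhlin and Sinai \cite{RS}, who showed that an automorphism of positive entropy has countable Lebesgue spectrum on the orthogonal complement of its Pinsker factor. Dooley and Golodets \cite{DG} extended this to completely positive entropy actions of amenable groups.

There are two notions of entropy beyond the amenable case: Bowen's sofic entropy \cite{BowSofic} and Seward's Rokhlin entropy \cite{SewKrieger}. Both can increase under factor maps. For this reason one measures the entropy of a factor $Z$ in the presence of the ambient action $\Gamma\actson(X,\mu)$. We write $h_{\Sigma}(Z:X)$ for the sofic version, with respect to a sofic approximation $\Sigma$, and $\hR(Z\mid Y)$ for the Rokhlin version relative to a factor $Y$. The \emph{outer sofic Pinsker factor} is the largest $Z$ with $h_{\Sigma}(Z:X)\le0$. The \emph{outer Rokhlin Pinsker factor relative to $Y$} is the largest $Z$ with $\hR(Z\mid Y)=0$.

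Hayes \cite{HayesPolish,Hayes} found the spectral theorem for sofic groups. Suppose that $\cH\subseteq L^{2}(X)$ is a subrepresentation of $L^{\infty}(Y)\rtimes_{\mathrm{alg}}\Gamma$ which is singular to $L^{2}(Y,\ell^{2}(\Gamma))$, and let $Z$ be generated by $Y$ and $\cH$. Theorem 1.1 of \cite{Hayes} says that $h_{\Sigma}(Z:X)=h_{\Sigma}(Y:X)$. Seward \cite[Theorem 4.1]{SewKoopman} later proved that $\hR(Z\mid Y)=0$ for free actions of any countably infinite group. Together with his factor theorem \cite{SewSinai}, these results determine the unitary equivalence class of $L^{2}(X)\ominus L^{2}(P)$, where $P\ne X$ is an outer Pinsker factor of a free ergodic action: it has an orthonormal basis consisting of infinitely many free $\Gamma$-orbits.

This conclusion retains little of the hypothesis. The time-one map of a horocycle flow has countable Lebesgue spectrum and zero entropy. In a Bernoulli shift, regular representations arise from \emph{independent} random variables. We show that they can be made to arise in this way in every free ergodic action.

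We need some terminology. All actions preserve the measure on a standard probability space, and factors are identified with complete invariant sigma-algebras. For a function $f$ we put $f_{g}=f\circ g^{-1}$, and $\sG(f)$ is the factor generated by $f$. We say that $f$ is \emph{Bernoulli over} a factor $Y$ if the variables $(f_{g})_{g\in\Gamma}$ are independent and $\sG(f)$ is independent of $Y$. If $f$ is also a standard real Gaussian variable, we call it a \emph{white noise over $Y$}. Throughout, $B$ is the Bernoulli shift $[0,1]^{\Gamma}$.

We work with \emph{closed} factors, which are, roughly, those that have no proper extension of relative entropy zero inside $X$ (Definition \ref{D:closed}). The outer sofic Pinsker factor of any action is closed. So is the outer Rokhlin Pinsker factor of a free action, relative to any factor.

\begin{theorem}\label{T:main}
Let $\Gamma$ be a countably infinite group, and let $P$ be a closed factor of an action $\Gamma\actson(X,\mu)$.
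\begin{enumerate}[(i)]
\item Suppose that the action is free and ergodic and that $P\ne X$. Then there are functions $f^{1},f^{2},\dots$ on $X$, each Bernoulli over $P$, such that
\[(f^{n}_{g})_{n\in\NN,\,g\in\Gamma}\quad\text{is an orthonormal basis of}\quad L^{2}(X)\ominus L^{2}(P).\]
\item In (i), the $f^{n}$ can be chosen to be white noises if and only if $\Gamma$ is nonamenable or $\hR(X\mid P)=\infty$.
\item For an arbitrary action, $L^{2}(X\times B)\ominus L^{2}(P)$ has an orthonormal basis $(f^{n}_{g})_{n\in\NN,\,g\in\Gamma}$ in which each $f^{n}$ is a white noise over $P$.
\end{enumerate}
\end{theorem}

This gives the following strengthening of Hayes's main theorem.

\begin{theorem}\label{T:criterion}
Let $\Gamma$ be a countably infinite group, let $Y$ be a factor of $\Gamma\actson(X,\mu)$, and let $Z$ be the factor generated by $Y$ and a set $\cH\subseteq L^{2}(X)$. Assume one of the following.
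\begin{enumerate}[(a)]
\item $\cH$ is orthogonal to every white noise over $Y$ defined on $X\times B$.
\item The action is free and ergodic, and $\cH$ is orthogonal to every $f\in L^{2}(X)$ of mean zero which is Bernoulli over $Y$.
\end{enumerate}
Then $h_{\Sigma}(Z:X)=h_{\Sigma}(Y:X)$ for every sofic approximation $\Sigma$ of $\Gamma$, and $\hR(Z\mid Y)=0$ if the action is free. Under (a), the sofic entropies of the factor actions also satisfy $h_{\Sigma}(Z)\le h_{\Sigma}(Y)$.
\end{theorem}

A singular $\cH$ is orthogonal to all copies of $L^{2}(Y,\ell^{2}(\Gamma))$, while (a) and (b) only involve copies generated by i.i.d.\ processes. Hence Theorem \ref{T:criterion} contains Hayes's theorem, and Seward's theorem for free actions. (Seward has a further version for nonfree actions, involving quasi-regular representations, which we do not consider.) In the appendix we show that for amenable groups (a) is \emph{equivalent} to $Z$ having zero entropy over $Y$. For the horocycle map with $Y$ trivial, for example, all of $L^{2}(X)$ satisfies (a), although only the constants are singular. The converse fails for every nonamenable group.

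The relative mixing theorem of \cite{Hayes} also acquires a quantitative form.

\begin{cor}\label{C:mixing}
Let $\Gamma$ be a countably infinite group and let $P$ be a factor of $\Gamma\actson(X,\mu)$. Suppose that $P$ is closed, or that $P$ is the sofic Pinsker factor, that is, the largest factor with $h_{\Sigma}(P)\le0$. Then the following hold.
\begin{enumerate}[(i)]
\item For each $f$ in a dense subspace of the real space $L^{2}(X)\ominus L^{2}(P)$ there is a $C>0$ such that
\[\EE_{P}\exp\Big(\sum_{g}c_{g}f_{g}\Big)\le\exp\Big(\frac{C}{2}\sum_{g}c_{g}^{2}\Big),\qquad
\sum_{g\in\Gamma}\big\|\EE(f_{g}\mid P\vee\sigma(\beta))\big\|_{2}^{2}\le2C\,H(\beta\mid P)\]
for all finitely supported real families $(c_{g})$ and all countably valued functions $\beta$.
\item If an action $X'$ is disjoint from $B$, then $X$ and $X'$ are conditionally independent over $P$ in every joining.
\end{enumerate}
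\end{cor}

In particular, an action disjoint from $B$ is disjoint from every action of completely positive sofic entropy, and from every free action of completely positive outer Rokhlin entropy. This is a version of one of the implications that Bowen asks about in \cite[Section 1.1]{BowZero}.

We mention the closest earlier results concerning independent processes. Smorodinsky and Thouvenot \cite{ST} showed that an ergodic automorphism of positive entropy is generated, as a sigma-algebra, by three Bernoulli factors. In \cite[Section 2.9]{Univ} it is shown that the images of a Bernoulli process under joinings span the mean zero functions of any $K$-automorphism. That result is the counterpart of Theorem \ref{T:criterion}(a) for $\ZZ$ and trivial Pinsker factor. For amenable groups, Austin's weak Pinsker theorem \cite{Austin} supplies many direct Bernoulli factors, and we deduce the amenable finite entropy case of Theorem \ref{T:main} from it. This approach cannot work in general, since an action of completely positive sofic entropy may have no direct Bernoulli factor at all \cite{ABS}.

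In the remaining cases the proof has two parts. First we sample a given function along a sparse random subset of $\Gamma$, in a random order, and turn the prediction errors into a white noise. Random orders go back in entropy theory to Kieffer \cite{Kieffer}, and invariant orders are also central to \cite{SewWeak,SewSinai,SewKoopman}. The resulting white noises are only slightly correlated with the given function, and they are not orthogonal to one another. In the second part we make many of them exactly orthogonal by a Naimark dilation, carried out in an auxiliary Gaussian space. This space needs to be independent of each white noise separately, but not of their join. The distinction matters, because in finite entropy their join may be all of $X$.

\section{Proof of the Main Theorem}

From now on $\Gamma$ is countably infinite, with identity $e$. Hilbert spaces are real unless we say otherwise. This loses nothing, since one can pass to real and imaginary parts. An \emph{observable} is a measurable function with countably many values, $H$ is Shannon entropy, and $H_{2}(q)=-q\log q-(1-q)\log(1-q)$. A countable family of observables with summable entropies can be joined into one observable, whose entropy is at most the sum.

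We first recall the two entropies. Let $I$ be the sigma-algebra of invariant subsets of $X$. For factors $Y,Z$ of $X$,
\[\hR(Z\mid Y)=\inf\{H(\beta\mid Y\vee I):\beta\text{ is an observable on $X$ and }Z\subseteq\sG(\beta)\vee Y\vee I\}.\]

Let $\Sigma=(\tau_{i}\colon\Gamma\to S_{d_{i}})_{i}$ be a sofic approximation and $\gamma\colon X\to L$ a finite observable. The \emph{name} of $\phi\in L^{d_{i}}$ at $j$ is $(\phi(\tau_{i}(g)^{-1}j))_{g\in\Gamma}$. For finite $F\subseteq\Gamma$, call $\phi$ an \emph{$(F,\delta)$-model} of $\gamma$ if the empirical distribution of its names, restricted to $F$, is within $\delta$ of the law of $(\gamma_{g})_{g\in F}$. If $\alpha$ is a function of $\gamma$, applying that function to $\phi$ gives the \emph{$\alpha$-image} of $\phi$. Let $N_{i}(\alpha;\gamma,F,\delta)$ be the number of $\alpha$-images of $(F,\delta)$-models. Following \cite{Kerr,Hayes},
\[h_{\Sigma}(Z:X)=\sup_{\alpha}\inf_{\gamma,F,\delta}\limsup_{i\to\infty}\frac{1}{d_{i}}\log N_{i}(\alpha;\gamma,F,\delta),\]
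where $\alpha$ runs over the finite $Z$-measurable observables and $\gamma$ over the finite observables on $X$ refining $\alpha$. The sofic entropy of the factor action is $h_{\Sigma}(Z)=h_{\Sigma}(Z:Z)$.

We will use the following known results.

\begin{theorem}\label{T:known}
Let $Y$ be a factor of $\Gamma\actson(X,\mu)$.
\begin{enumerate}[(a)]
\item \cite{AS} If $Y\subseteq W\subseteq Z$ are factors, then $\hR(Z\mid Y)\le\hR(W\mid Y)+\hR(Z\mid W)$.
\item \cite[Theorem 1.1]{SewKrieger} If the action is free and ergodic and $\hR(X\mid Y)<c$, then $X=Y\vee\sG(\beta)$ for some observable $\beta$ with $H(\beta)<c$.
\item \cite{SewSinai} If the action is free and ergodic, then every distribution whose Shannon entropy is at most $\hR(X\mid Y)$ is the law of a function on $X$ which is Bernoulli over $Y$. Here atomless distributions have infinite entropy.
\item \cite[Theorem 1.9]{SewWeak} Suppose that the action is free, and let $\Pi$ be its outer Rokhlin Pinsker factor relative to $Y$. Then the outer Rokhlin Pinsker factor of $X\times B$ relative to $Y\vee B$ is $\Pi\vee B$.
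\item \cite{BowInter} If $\Gamma$ is nonamenable, then every nontrivial Bernoulli shift factors onto $B$.
\item Suppose that $\Gamma$ is amenable and that the action is free and ergodic. Then $\hR(X\mid Y)$ equals the relative Kolmogorov--Sinai entropy $h(X\mid Y)$ \cite{SewKrieger}. If it is finite, then for every $\varepsilon>0$ we can write $X=W\vee\sG(s)$, where $W\supseteq Y$ is a factor with $h(W\mid Y)<\varepsilon$ and $s$ is Bernoulli over $W$ \cite{Austin}.
\end{enumerate}
\end{theorem}

The next definition lets us treat both entropies together.

\begin{definition}\label{D:closed}
For a factor $Y$ of $X$, let $\overline{Y}$ consist of the measurable $E\subseteq X$ with the following property: for every $\varepsilon>0$ there is an observable $\beta$ on $X\times B$ with $H(\beta)<\varepsilon$ and $E\in Y\vee B\vee\sG(\beta)$. We call $Y$ \emph{closed} if $\overline{Y}=Y$.
\end{definition}

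By joining countably many observables we see that $\overline{Y}$ is a factor, and that for each $\varepsilon$ a single $\beta$ works for all $E\in\overline{Y}$. It follows that $\overline{Y}$ is closed.

\begin{lemma}\label{L:closure}
We have $h_{\Sigma}(\overline{Y}:X)=h_{\Sigma}(Y:X)$ for every sofic approximation $\Sigma$. If the action is free, then $\hR(\overline{Y}\mid Y)=0$. Consequently the outer sofic Pinsker factor is closed, and so are the relative outer Rokhlin Pinsker factors of a free action.
\end{lemma}

\begin{proof}
For a free action, Theorem \ref{T:known}(d) gives $\overline{Y}\subseteq(\Pi\vee B)\cap X=\Pi$. This is the second assertion. The last assertion follows from the first two, from maximality, and from Theorem \ref{T:known}(a).

It remains to prove that $h_{\Sigma}(\overline{Y}:X)\le h_{\Sigma}(Y:X)$. Fix a finite $\overline{Y}$-measurable observable $\alpha$ and $0<\varepsilon<1/2$. By approximation, there are a finite $Y$-measurable observable $\alpha'$, a finitely valued function $\kappa$ of the $e$-coordinate of $B$, and a finite observable $\beta$ on $X\times B$ such that:
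\begin{itemize}
\item $H(\beta)<\varepsilon$;
\item off a set of measure less than $\varepsilon$, the observable $\alpha$ agrees with a function $\Phi$ of finitely many translates of $(\alpha',\kappa,\beta)$.
\end{itemize}
Both conditions survive a small change of $\beta$. After refining $\kappa$, we may therefore assume that $\beta$ is a function $\Psi$ of finitely many translates of $(\gamma_{0},\kappa)$, where $\gamma_{0}$ is a finite observable on $X$ refining $\alpha$ and $\alpha'$.

Let $\gamma$ refine $\gamma_{0}$, and let $\phi$ be an $(F,\delta)$-model of $\gamma$. Let $\psi$ be a random word of length $d_{i}$ whose letters are independent copies of $\kappa$. Applying $\Psi$ to the names of $(\phi,\psi)$ gives a word $\theta$. The empirical frequency of any fixed finite pattern in the names of $(\phi,\psi)$ has variance $O(1/d_{i})$. If $F$ is large, $\delta$ is small and $i$ is large, its mean is close to the probability of that pattern in $X\times B$. These estimates are uniform in $\phi$ (compare \cite[Theorem 8.1]{BowSofic}). So with probability at least $1/2$ both of the following hold:
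\begin{itemize}
\item the empirical distribution of the letters of $\theta$ has entropy less than $\varepsilon$;
\item applying $\Phi$ to the $\alpha'$-image of $\phi$, to $\psi$ and to $\theta$ gives the $\alpha$-image of $\phi$ in all but $\varepsilon d_{i}$ places.
\end{itemize}
Choose one model for each $\alpha$-image. By Fubini's theorem, a single $\psi$ works for at least half of the chosen models. Counting the possible words $\theta$ and the possible errors gives
\[N_{i}(\alpha;\gamma,F,\delta)\le2N_{i}(\alpha';\gamma,F,\delta)\,(d_{i}+1)^{|\beta|}\exp\big(d_{i}(\varepsilon+H_{2}(\varepsilon)+\varepsilon\log|\alpha|)\big),\]
where $|\cdot|$ denotes the number of values. Take growth rates and the infimum over $\gamma,F,\delta$. The term involving $\alpha'$ is then at most $h_{\Sigma}(Y:X)$. Now let $\varepsilon\to0$ and take the supremum over $\alpha$.
\end{proof}

Over a closed factor, an observable of small entropy predicts almost nothing, even when all of its translates are known.

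\begin{lemma}\label{L:small}
Let $P$ be closed, let $\eta\in L^{2}(X)\ominus L^{2}(P)$, and let $\varepsilon>0$. There is a $\delta>0$ such that
\[\|\EE(\eta\mid P\vee B\vee\sG(\beta))\|_{2}<\varepsilon\]
for every observable $\beta$ on $X\times B$ with $H(\beta)<\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $\beta^{n}$ with $H(\beta^{n})<2^{-n}$ whose conditional expectations $\zeta^{n}$ satisfy $\ip{\zeta^{n},\eta}\ge\varepsilon^{2}$. Let $\zeta$ be a weak limit point, so that $\ip{\zeta,\eta}\ge\varepsilon^{2}$. For every $N$, the function $\zeta$ is measurable with respect to $P\vee B\vee\sG((\beta^{n})_{n>N})$, and $H((\beta^{n})_{n>N})<2^{-N}$.

On $X\times B^{\NN}$, the averages $\frac1k\sum_{j\le k}\zeta(x,b_{j})$ converge in $L^{2}$ to $\EE_{X}\zeta$. Given $\delta>0$, the $j$th summand is measurable with respect to $P\vee B^{\NN}$ and the translates of an observable of entropy less than $2^{-j}\delta$. Joining these observables and using $B^{\NN}\cong B$, we find that $\EE_{X}\zeta$ is measurable with respect to $\overline{P}=P$. Hence $\ip{\zeta,\eta}=\ip{\EE_{X}\zeta,\eta}=0$, a contradiction.
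\end{proof}

A \emph{source over} a factor $W$ is a function with atomless law which is Bernoulli over $W$. All atomless standard probability spaces are isomorphic. We may therefore split a source into countably many independent sources. We may also write a source as $s=(t,r,y)$, where $t$ is uniform on $[0,1]$, $r$ is uniform on $[-1,1]$, $y$ is a standard Gaussian, and the three are independent. The next lemma uses a source to produce a white noise correlated with a given function.

\begin{lemma}\label{L:lift}
Let $Q\subseteq W$ be factors of an action, let $\eta$ be $W$-measurable with $|\eta|\le1$, and let $s=(t,r,y)$ be a source over $W$. For $0<q<1$ put
\[m=1_{\{t<q\}},\qquad Q'=Q\vee\sG(s,m\eta).\]
Then there is a $Q'$-measurable white noise $a$ over $Q$ such that
\[\Big\|\frac{\sqrt{2\pi}}{q}\,\EE_{W}a-\eta\Big\|_{2}\le\|\EE_{Q'}\eta\|_{2}.\]
\end{lemma}

\begin{proof}
The numbers $t_{g}$ are almost surely distinct, so they order $\Gamma$. Let $\cP$ be the sigma-algebra generated by $Q\vee\sG(t)$ and by the functions
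\[1_{\{t_{g}<t\}}\,s_{g},\qquad 1_{\{t_{g}<t\}}\,m_{g}\eta_{g}\qquad(g\in\Gamma).\]
Define the $Q'$-measurable functions
\[\rho=\tfrac12\,m\,\big(\eta-\EE(\eta\mid\cP)\big)\in[-1,1],\qquad a=|y|\sgn(\rho-r).\]
The pair $(r,y)$ is independent of $W\vee\cP$. So, given $W\vee\cP$, the variable $a$ has the law of $|y|$ times an independent sign of mean $\rho$. Since $\EE(\rho\mid\cP)=0$, it follows that $a$ is a standard Gaussian independent of $\cP$.

By transitivity of the order, every $g\cP$-measurable function agrees on $\{t_{g}<t\}$ with a $\cP$-measurable function. The same holds for $s_{g}$ and $m_{g}\eta_{g}$, and hence for $a_{g}$. Let $F\subseteq\Gamma$ be finite and nonempty, let $\psi\in L^{\infty}(Q)$, and let $\phi^{g}$, for $g\in F$, be bounded Borel functions of Gaussian mean zero. For $h\in F$, conditioning on $h\cP$ gives
\[\EE\Big(\psi\,1_{\{t_{h}=\max_{g\in F}t_{g}\}}\prod_{g\in F}\phi^{g}(a_{g})\Big)=0.\]
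Summing over $h$ gives $\EE(\psi\prod_{g\in F}\phi^{g}(a_{g}))=0$. Therefore $a$ is a white noise over $Q$.

Since $\EE|y|=\sqrt{2/\pi}$ and $\EE_{W}m=q$, we have
\[\sqrt{2\pi}\,\EE_{W}a=2\,\EE_{W}\rho=q\eta-\EE_{W}\big(m\,\EE(\eta\mid\cP)\big).\]
Let $\cP^{*}=Q\vee\sigma(s_{g},m_{g}\eta_{g}:g\ne e)$. Then $\cP^{*}\subseteq Q'$ and $\cP\subseteq\cP^{*}\vee\sigma(t)$, and $t$ is independent of $W\vee\cP^{*}$. Hence
\[\|m\,\EE(\eta\mid\cP)\|_{2}\le\|\EE(m\eta\mid\cP^{*}\vee\sigma(t))\|_{2}=\|m\,\EE(\eta\mid\cP^{*})\|_{2}\le\sqrt{q}\,\|\EE_{Q'}\eta\|_{2}.\]
Finally, the conditional Cauchy--Schwarz inequality gives $\|\EE_{W}(m\phi)\|_{2}\le\sqrt{q}\,\|m\phi\|_{2}$ for every $\phi\in L^{2}$. The estimate follows.
\end{proof}

We next recall some facts about von Neumann dimension. They can be found in \cite[Chapter 1]{Luck} or follow by polar decomposition, and they hold equally with real scalars. An \emph{intertwiner} is a bounded $\Gamma$-equivariant operator, and $p_{\cE}$ is the orthogonal projection onto $\cE$. Let $\delta^{j}$ be the unit vector at $e$ in the $j$th summand of $\ell^{2}(\Gamma)^{\oplus\infty}$. For a subrepresentation $\cE\subseteq\ell^{2}(\Gamma)^{\oplus\infty}$ and an intertwiner $T$ defined on $\cE$, put
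\[\dim\cE=\sum_{j}\|p_{\cE}\delta^{j}\|^{2},\qquad\|T\|_{\HS}^{2}=\sum_{j}\|Tp_{\cE}\delta^{j}\|^{2}.\]
These numbers do not depend on the embedding of $\cE$. Dimension is faithful and additive, and it satisfies the rank-nullity formula. The norm $\|\cdot\|_{\HS}$ is preserved by adjoints and is not increased by composing with a contraction on either side. A uniformly bounded sequence of intertwiners which tends to zero in $\|\cdot\|_{\HS}$ tends to zero strongly. A subrepresentation of $\ell^{2}(\Gamma)^{\oplus\infty}$ generated by $n$ vectors embeds in $\ell^{2}(\Gamma)^{\oplus n}$.

\begin{lemma}\label{L:dim}
\begin{enumerate}[(i)]
\item Let $T\colon\ell^{2}(\Gamma)^{\oplus\infty}\to\cH$ be an intertwiner into any orthogonal representation, and let $\cL\subseteq\cH$ be a finitely generated subrepresentation. Then $\|p_{\cL}T\delta^{j}\|\to0$.
\item If $\cL\subseteq\ell^{2}(\Gamma)^{\oplus\infty}$ is a subrepresentation with $\dim\cL<\infty$, then $\cL^{\perp}$ contains a copy of $\ell^{2}(\Gamma)^{\oplus n}$ for every $n$.
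\end{enumerate}
\end{lemma}

\begin{proof}
(i): The subrepresentation $\cL'=\overline{T^{*}\cL}$ is finitely generated, and $T$ maps its orthogonal complement into $\cL^{\perp}$. So $\sum_{j}\|p_{\cL}T\delta^{j}\|^{2}\le\|T\|^{2}\dim\cL'<\infty$.

(ii): By induction it is enough to treat $n=1$. Let $\cV\subseteq\ell^{2}(\Gamma)$ be a nonzero subrepresentation. Place it in the $j$th summand and project it to $\cL^{\perp}$. The kernel $\cV'$ of this map has dimension at most $\|p_{\cL}\delta^{j}\|^{2}$, which is at most $\frac12\dim\cV$ for large $j$. By polar decomposition, $\cV\ominus\cV'$ embeds in $\cL^{\perp}$. Add its image to $\cL$ and repeat with $\cV'$. Starting from $\cV=\ell^{2}(\Gamma)$, this decomposes $\ell^{2}(\Gamma)$ into summands which have mutually orthogonal copies in $\cL^{\perp}$.
\end{proof}

For the next two propositions, fix a closed factor $P$ of $X$, and let $\Omega$ be one of the following actions.
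\begin{enumerate}[{Case} 1:]
\item $\Omega=X\times B$.
\item $\Omega=X$ is free and ergodic, and $\hR(X\mid P)=\infty$.
\item $\Omega=X$ is free and ergodic, $\Gamma$ is nonamenable, and $0<\hR(X\mid P)<\infty$.
\end{enumerate}
Put $\cH_{0}=L^{2}(\Omega)\ominus L^{2}(P)$. A \emph{Gaussian space over} a factor $Q$ is a closed invariant subspace of $L^{2}(\Omega)$ which consists of centered Gaussian variables and generates a factor independent of $Q$. If an element of such a space has orthonormal translates, then it is a white noise over $Q$.

In the following statement it is important that $C$ and $s^{0}$ do not depend on $\cL$.

\begin{proposition}\label{P:approx}
Let $\xi^{1},\dots,\xi^{n}\in\cH_{0}$ and $\varepsilon>0$. There are a constant $C$ and a source $s^{0}$ over $P$ on $\Omega$ with the following property. For every finitely generated subrepresentation $\cL\subseteq\cH_{0}$ there is an intertwiner $A\colon\ell^{2}(\Gamma)^{\oplus n}\to\cH_{0}$, whose range lies in a Gaussian space over $P\vee\sG(s^{0})$, such that
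\[\|A\|\le C,\qquad\|p_{\cL}(A\delta^{i}-\xi^{i})\|_{2}<\varepsilon\quad(1\le i\le n).\]
\end{proposition}

\begin{proof}
We may compose $A$ with a scalar matrix. So it is enough to treat tuples $\eta^{1},\dots,\eta^{n}$ taken from a set with dense linear span in $\cH_{0}$. We specify this set below, and its members will satisfy $|\eta|\le1$.

Fix $0<q<1/2$ and put $C=\sqrt{2\pi}/q$. Choose a source $s^{0}$ over $P$, and let $Q_{0}=P\vee\sG(s^{0})$. Given $\cL$, we construct factors $Q_{1}\subseteq\dots\subseteq Q_{n}$ as follows. At step $i$, put $W_{i}=Q_{i-1}\vee\sG(\eta^{i})$. Choose a source over $W_{i}$ and split it into independent sources $s^{i,1},s^{i,2},\dots$. Apply Lemma \ref{L:lift} to $Q_{i-1}\subseteq W_{i}$, $\eta^{i}$ and $s^{i,j}$ to obtain a white noise $a^{i,j}$ over $Q_{i-1}$.

For different $j$ these white noises are conditionally independent over $W_{i}$. The vectors $a^{i,j}-\EE_{W_{i}}a^{i,j}$ therefore generate mutually orthogonal subrepresentations, and they are the images of the $\delta^{j}$ under a contractive intertwiner. By Lemma \ref{L:dim}(i) there is a $j$ with
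\[C\,\|p_{\cL}(a^{i,j}-\EE_{W_{i}}a^{i,j})\|_{2}<\varepsilon/2.\]
For this $j$, let $s^{i}$, $m^{i}$ and $a^{i}$ be the source, the indicator function and the white noise in Lemma \ref{L:lift}. Put $Q_{i}=Q_{i-1}\vee\sG(s^{i},m^{i}\eta^{i})$.

Each $a^{i}$ is $Q_{i}$-measurable and is a white noise over $Q_{i-1}$. So the variables $a^{i}_{g}$ are independent standard Gaussians, jointly independent of $Q_{0}$. The intertwiner defined by $A\delta^{i}=Ca^{i}$ has norm $C$, its range is a Gaussian space over $Q_{0}$, and
\[\|p_{\cL}(A\delta^{i}-\eta^{i})\|_{2}<\varepsilon/2+\|\EE_{Q_{n}}\eta^{i}\|_{2}.\]
It remains to show that for small $q$, not depending on $\cL$, the sources can be chosen so that
\begin{equation}\label{E:unpredictable}
\|\EE_{Q_{n}}\eta^{i}\|_{2}\le\varepsilon/2\qquad(1\le i\le n).
\end{equation}

\emph{Case 1.} Write $B=[0,1]^{\NN\times\Gamma}$. We use functions of two kinds:
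\[\eta^{i}=1_{E_{i}}-\EE_{P}1_{E_{i}}\qquad\text{or}\qquad\eta^{i}=1_{E_{i}}\otimes\psi^{i}.\]
Here $E_{i}\subseteq X$, and $\psi^{i}$ is a mean zero function of finitely many coordinates of $B$ with $|\psi^{i}|\le1$. Only finitely many rows $\{l\}\times\Gamma$ are involved, and we take the sources from distinct unused rows. Then
\[Q_{n}\subseteq P\vee B\vee\sG(\beta),\qquad\beta=(m^{l}1_{E_{l}})_{l\le n},\qquad H(\beta)\le nH_{2}(q).\]
So for functions of the first kind, \eqref{E:unpredictable} follows from Lemma \ref{L:small} when $q$ is small.

Suppose that $\eta^{i}$ is of the second kind, and that $\psi^{i}$ depends on the finite set of coordinates $D$. Let $\mathcal O$ be generated by $X$ and the coordinates outside $D$, so that $\EE(\eta^{i}\mid\mathcal O)=0$. The number $R$ of pairs $(l,g)$ for which $\eta^{l}_{g}$ involves a coordinate in $D$ is finite and does not depend on $q$. Let $G\in Q_{n}\cap\mathcal O$ be the event that $m^{l}_{g}=0$ for all these pairs. On $G$, every $Q_{n}$-measurable function agrees with an $\mathcal O$-measurable one. Hence $\EE_{Q_{n}}\eta^{i}$ vanishes on $G$, and $\|\EE_{Q_{n}}\eta^{i}\|_{2}^{2}\le Rq$.

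\emph{Case 2.} We use the functions $\eta^{i}=1_{E_{i}}-\EE_{P}1_{E_{i}}$. Let $W=P\vee\sG(1_{E_{1}},\dots,1_{E_{n}})$. By Theorem \ref{T:known}(a) we have $\hR(X\mid W)=\infty$, so by Theorem \ref{T:known}(c) there is a source over $W$. We obtain all the required sources by splitting this one. The joint distribution of $W$ and $s^{0},\dots,s^{n}$ is then the same as in Case 1, and so \eqref{E:unpredictable} holds for the same $q$.

\emph{Case 3.} Put $h_{0}=\hR(X\mid P)$. We use the functions $\eta^{i}=1_{E_{i}}-\EE_{P}1_{E_{i}}$ with $H(1_{E_{i}})<h_{0}/2$. They have dense span because $\mu$ is atomless. Suppose that $(2n+2)H_{2}(q)<h_{0}/2$, and put $W_{0}=P$.

At step $i=0,\dots,n$ we choose an indicator function $\gamma^{i}$ of mean $q$ which is Bernoulli over $W_{i}$. We then take the source inside $\sG(\gamma^{i})$, using Theorem \ref{T:known}(e). With these choices $Q_{i}\subseteq P\vee\sG(\beta^{i})$, where
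\[\beta^{i}=(\gamma^{0},\dots,\gamma^{i},m^{1}1_{E_{1}},\dots,m^{i}1_{E_{i}}),\qquad H(\beta^{i})\le(2n+1)H_{2}(q).\]
The function $\gamma^{0}$ exists by Theorem \ref{T:known}(c). So does each later $\gamma^{i}$, because Theorem \ref{T:known}(a) gives
\[\hR(X\mid W_{i})\ge h_{0}-H(\beta^{i-1})-H(1_{E_{i}})>H_{2}(q).\]
Lemma \ref{L:small}, applied to $\beta^{n}$, now gives \eqref{E:unpredictable} for small $q$.
\end{proof}

We now turn these approximations into exactly orthogonal white noises.

\begin{proposition}\label{P:basis}
The space $\cH_{0}$ has an orthonormal basis $(f^{n}_{g})_{n\in\NN,\,g\in\Gamma}$ in which each $f^{n}$ is a white noise over $P$.
\end{proposition}

\begin{proof}
Suppose that $\xi\in\cH_{0}$ is orthogonal to the range of every intertwiner $\ell^{2}(\Gamma)\to\cH_{0}$. Applying Proposition \ref{P:approx} with $\cL$ generated by $\xi$ gives $\|\xi\|_{2}^{2}\le\varepsilon\|\xi\|_{2}$ for all $\varepsilon$, so $\xi=0$. By separability and polar decomposition, $\cH_{0}$ embeds in $\ell^{2}(\Gamma)^{\oplus\infty}$. Thus dimension is defined for its subrepresentations.

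We make the following claim. \emph{Let $\cK\subseteq\cH_{0}$ be a finitely generated subrepresentation, let $\xi\in\cH_{0}\ominus\cK$ be a unit vector, and let $0<\varepsilon<1/4$. Then there are finitely many white noises over $P$ whose translates form an orthonormal family in $\cH_{0}\ominus\cK$, and the closed span of this family is within $\sqrt{8\varepsilon}$ of $\xi$.}

The proposition follows from the claim by induction. Fix a sequence in $\cH_{0}$ in which each member of a countable dense set occurs infinitely often. At stage $l$, let $\cK$ be generated by the white noises chosen so far. Apply the claim to the normalized component of the $l$th vector orthogonal to $\cK$, if it is nonzero, so as to bring that vector within $1/l$ of the span. Infinitely many white noises are chosen, since the existence of a source gives $\dim\cH_{0}=\infty$.

To prove the claim, let $\cM$ be the subrepresentation generated by $\xi$. Put $\cE=\cK\oplus\cM$, and fix an isometric intertwiner $V\colon\cE\to\ell^{2}(\Gamma)^{\oplus n}$. Choose $0<\theta\le\varepsilon$ so that every contractive intertwiner $R$ defined on $\cM$ with $\|R\|_{\HS}^{2}\le2\theta^{2}$ satisfies $\|R\xi\|\le\varepsilon$. Apply Proposition \ref{P:approx} to the vectors $V^{*}\delta^{1},\dots,V^{*}\delta^{n}$ with tolerance $\theta^{2}/\sqrt{n}$. This gives $C$ and $s^{0}$. Fix an integer $k\ge(C/\varepsilon)^{2}$.

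Choose intertwiners $A_{1},\dots,A_{k}$ successively by that proposition. For $A_{j}$ we use the subrepresentation $\cL_{j}$ generated by $\cE$ and the ranges of $A_{1},\dots,A_{j-1}$. Writing $1$ for the inclusion of $\cE$ in $\cH_{0}$, we have
\[T_{j}:=p_{\cL_{j}}A_{j}V-1,\qquad\|T_{j}\|_{\HS}\le\theta^{2}.\]

We first arrange exact orthogonality to $\cK$. The spectral subspace of $|T_{j}|$ for $[0,\theta]$ has codimension at most $\theta^{2}$ in $\cE$. Let $\cE_{j}$ be its intersection with the kernel of $p_{\cK}A_{j}V$, and let $\pi_{j}$ be the projection of $\cE$ onto $\cE_{j}$. Then
\[\|T_{j}\pi_{j}\|\le\theta,\qquad\dim\cE_{j}\ge\dim\cE-\theta^{2}-\dim\cK=\dim\cM-\theta^{2}.\]
Also $p_{\cK}\pi_{j}=-p_{\cK}T_{j}\pi_{j}$, so $\|p_{\cK}\pi_{j}\|_{\HS}\le\theta^{2}$. Therefore
\[\|(1-\pi_{j})p_{\cM}\|_{\HS}^{2}=\dim\cM-\|p_{\cM}\pi_{j}\|_{\HS}^{2}=\dim\cM-\dim\cE_{j}+\|p_{\cK}\pi_{j}\|_{\HS}^{2}\le2\theta^{2}.\]
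By the choice of $\theta$, we obtain $\|\xi-\pi_{j}\xi\|_{2}\le\varepsilon$.

Next we combine the $A_{j}$ into a contraction. Put $c=((1+\varepsilon)\sqrt{k}+C)^{-1}$ and define
\[S\colon(\ell^{2}(\Gamma)^{\oplus n})^{\oplus k}\to\cH_{0}\ominus\cK,\qquad S(x_{1},\dots,x_{k})=c\sum_{j=1}^{k}A_{j}V\pi_{j}V^{*}x_{j}.\]
We have
\[A_{j}V\pi_{j}=(1+T_{j})\pi_{j}+(1-p_{\cL_{j}})A_{j}V\pi_{j}.\]
The first terms have norm at most $1+\varepsilon$. The second terms have norm at most $C$, and their ranges lie in the mutually orthogonal spaces $\cL_{j+1}\ominus\cL_{j}$. Hence $\|S\|\le1$. For the unit vector $x=k^{-1/2}(V\xi,\dots,V\xi)$ we get
\begin{equation}\label{E:capture}
\ip{Sx,\xi}=\frac{c}{\sqrt{k}}\sum_{j=1}^{k}\ip{(1+T_{j})\pi_{j}\xi,\xi}\ge c\sqrt{k}\,(1-2\varepsilon)\ge\frac{1-2\varepsilon}{1+2\varepsilon}\ge1-4\varepsilon.
\end{equation}

Finally we dilate $S$ to an isometry. Splitting $s^{0}$ into independent white noises gives a $\sG(s^{0})$-measurable Gaussian space $\cN\cong\ell^{2}(\Gamma)^{\oplus\infty}$ over $P$. We have $\cN\cap\cE^{\perp}=\cN\ominus\overline{p_{\cN}\cE}$. So by Lemma \ref{L:dim}(ii) there is an isometric intertwiner $U\colon(\ell^{2}(\Gamma)^{\oplus n})^{\oplus k}\to\cN\cap\cE^{\perp}$. Put
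\[J=S+U(1-S^{*}S)^{1/2}.\]
The range of each $A_{j}$ is independent of $\cN$, so the ranges of $S$ and $U$ are orthogonal. Thus $J$ is an isometric intertwiner into $\cH_{0}\ominus\cK$.

The image under $J$ of the $j$th block $\ell^{2}(\Gamma)^{\oplus n}$ lies in the sum of $\cN$ and the range of $A_{j}$. That range lies in a Gaussian space over $P\vee\sG(s^{0})$, so the sum lies in a Gaussian space over $P$. Each of the vectors $J\delta^{1},\dots,J\delta^{nk}$ is therefore a white noise over $P$. Their translates form an orthonormal basis of the range of $J$. By \eqref{E:capture},
\[\|Jx-\xi\|_{2}^{2}=2-2\ip{Sx,\xi}\le8\varepsilon.\]
This proves the claim.
\end{proof}

For amenable groups and finite relative entropy there are no white noises over $P$. In that case we use Walsh functions.

\begin{lemma}\label{L:walsh}
Let $z$ be Bernoulli over a factor $W$, taking the values $0,1,-1$ with probabilities $1-q,q/2,q/2$, where $0<q<1$. Then
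\[L^{2}(W\vee\sG(z))\ominus L^{2}(W\vee\sG(|z|))\]
has an orthonormal basis $(f^{n}_{g})_{n\in\NN,\,g\in\Gamma}$ in which each $f^{n}$ is Bernoulli over $W$.
\end{lemma}

\begin{proof}
Put $m=|z|$ and $W'=W\vee\sG(m)$. Enumerate $\Gamma$ as $g_{1},g_{2},\dots$ and let $t=\sum_{i}3^{-i}m_{g_{i}}$. Since $\Gamma$ is infinite, the numbers $t_{g}$ are almost surely distinct. Let $\cP=W'\vee\sigma(1_{\{t_{g}<t\}}z_{g}:g\in\Gamma)$.

Given $W'$, the nonzero $z_{g}$ are independent fair signs. So the space in question is spanned by the products $\psi\prod_{g\in F}z_{g}$, with $\psi\in L^{\infty}(W')$ and $F$ finite and nonempty. Products with different $F$ are orthogonal. Let $\cD_{h}$ be the closed span of those products for which $h\in F$ and $\psi$ is supported on $\{t_{h}=\max_{g\in F}t_{g}\}$. Our space is the orthogonal sum of the $\cD_{h}$. Moreover $\cD_{h}$ is the translate of $\cD_{e}$ by $h$, and $\cD_{e}=z\,L^{2}(\cP)$.

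The restriction of $\cP$ to $\{m=1\}$ is atomless. For the normalized measure, its $L^{2}$-space therefore has an orthonormal basis $(w^{n})_{n}$ of functions with values $\pm1$. Extend them by zero and put $f^{n}=q^{-1/2}w^{n}z$. These functions form an orthonormal basis of $\cD_{e}$.

Fix $n$ and a finite nonempty $F$. On the event that $t_{h}=\max_{g\in F}t_{g}$, the product $\prod_{g\in F}(w^{n}z)_{g}$ equals $z_{h}$ times an $h\cP$-measurable function. Its conditional expectation over $W'$ is therefore zero. Since $|w^{n}z|=m$, it follows that, given $W'$, the nonzero $(w^{n}z)_{g}$ are independent fair signs. As $m$ is Bernoulli over $W$, so is $f^{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (iii) is Case 1 of Proposition \ref{P:basis}. Now let the action be free and ergodic, with $P\ne X$. Since $P$ is closed, Theorem \ref{T:known}(b) gives $\hR(X\mid P)>0$. If $\Gamma$ is nonamenable or $\hR(X\mid P)=\infty$, then Cases 2 and 3 give a basis of white noises. If $\Gamma$ is amenable, the existence of one white noise over $P$ forces $\hR(X\mid P)=h(X\mid P)=\infty$. This proves (ii).

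It remains to prove (i) when $\Gamma$ is amenable and $0<h(X\mid P)<\infty$. We construct free factors $X=X_{0}\supseteq X_{1}\supseteq\dots\supseteq P$ with $h_{l}:=h(X_{l}\mid P)>0$. This is a variant of the weak Pinsker filtrations of \cite{Benzoni}.

Given $X_{l}$, Theorem \ref{T:known}(f) splits off a Bernoulli shift of entropy greater than $h_{l}/2$, over a factor containing $P$. Bernoulli shifts of equal entropy are isomorphic \cite{OW}. So this shift has as a direct factor a process $z$ with law as in Lemma \ref{L:walsh}, for a parameter $q_{l}$ such that $H(z)=\min(h_{l}/2,1)$. Thus $X_{l}=W\vee\sG(z)$, with $z$ Bernoulli over a factor $W\supseteq P$. Put $X_{l+1}=W\vee\sG(|z|)$. This factor is free and has positive entropy over $P$, because it contains the process $|z|$. Moreover
\[h_{l+1}=h_{l}-q_{l}\log2.\]
Hence $q_{l}\to0$, and so $\min(h_{l}/2,1)\to0$. By Theorem \ref{T:known}(b), applied to the actions $X_{l}$, we get $\bigcap_{l}X_{l}\subseteq\overline{P}=P$. Therefore
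\[L^{2}(X)\ominus L^{2}(P)=\bigoplus_{l\ge0}\big(L^{2}(X_{l})\ominus L^{2}(X_{l+1})\big),\]
and Lemma \ref{L:walsh} applies to each summand.
\end{proof}

\section{Zero Entropy and Mixing over the Outer Pinsker Factor}

We begin with the criterion for zero entropy.

\begin{proof}[Proof of Theorem \ref{T:criterion}]
The factor $P=\overline{Y}$ is closed, and a function which is Bernoulli over $P$ is Bernoulli over $Y$. Under (a), Theorem \ref{T:main}(iii) shows that $\cH\subseteq L^{2}(P)$. Under (b), the same follows from Theorem \ref{T:main}(i), the case $P=X$ being trivial. In both cases
\begin{equation}\label{E:inclosure}
Y\subseteq Z\subseteq\overline{Y},
\end{equation}
and Lemma \ref{L:closure} gives the first two conclusions. Since $Z\times B$ is a factor of $X\times B$, hypothesis (a) remains true with $Z$ in place of $X$. It therefore also gives
\[h_{\Sigma}(Z)=h_{\Sigma}(Z:Z)=h_{\Sigma}(Y:Z)\le h_{\Sigma}(Y).\qedhere\]
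\end{proof}

Let us verify that a singular subrepresentation $\cH$ of the complex space $L^{2}(X)$ satisfies (a). If $f$ is a white noise over $Y$, then $\psi\otimes\delta_{g}\mapsto\psi f_{g}$ defines an isometry $L^{2}(Y,\ell^{2}(\Gamma))\to L^{2}(X\times B)$ which is equivariant for $L^{\infty}(Y)\rtimes_{\mathrm{alg}}\Gamma$. Its composition with the projection onto $\cH$ is again equivariant, so it vanishes by singularity. Hence $f\perp\cH$.

We turn to mixing. Conditional expectation onto $X$ destroys the independence of a white noise, but it preserves the following property.

\begin{definition}
A function $f$ is \emph{$C$-subgaussian over} a factor $Y$ if
\[\EE_{Y}\exp\Big(\sum_{g}c_{g}f_{g}\Big)\le\exp\Big(\frac{C}{2}\sum_{g}c_{g}^{2}\Big)\]
for every finitely supported real family $(c_{g})$.
\end{definition}

The next lemma is the usual duality between exponential moments and entropy.

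\begin{lemma}\label{L:DV}
If $f$ is $C$-subgaussian over $Y$, then for every observable $\beta$,
\[\sum_{g\in\Gamma}\|\EE(f_{g}\mid Y\vee\sigma(\beta))\|_{2}^{2}\le2C\,H(\beta\mid Y).\]
\end{lemma}

\begin{proof}
Let $(\mu_{y})$ be the disintegration over $Y$. For almost every $y$, the subgaussian inequality holds under $\mu_{y}$ for all rational $(c_{g})$. Let $E$ be a level set of $\beta$ with $\mu_{y}(E)>0$, and let $v_{g}$ be the $\mu_{y}$-average of $f_{g}$ over $E$. Jensen's inequality on $E$ gives
\[\sum_{g}c_{g}v_{g}\le\frac{C}{2}\sum_{g}c_{g}^{2}-\log\mu_{y}(E).\]
Optimizing over $(c_{g})$ gives $\sum_{g}v_{g}^{2}\le-2C\log\mu_{y}(E)$. Now multiply by $\mu_{y}(E)$, sum over $E$, and integrate over $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:mixing}]
Let $\cD\subseteq L^{2}(X)\ominus L^{2}(P)$ be the linear span of the functions $\EE_{X}a$, where $a$ is a white noise over $P$ on $X\times B$. Suppose that $\xi\in L^{2}(X)$ is orthogonal to $\cD$. Then $\{\xi\}$ satisfies hypothesis (a) of Theorem \ref{T:criterion} with $Y=P$. If $P$ is closed, \eqref{E:inclosure} shows that $\xi\in L^{2}(P)$. If $P$ is the sofic Pinsker factor, then $h_{\Sigma}(P\vee\sG(\xi))\le0$, and again $\xi\in L^{2}(P)$. So $\cD$ is dense in $L^{2}(X)\ominus L^{2}(P)$.

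(i): A white noise over $P$ is $1$-subgaussian over $P$. By the inequalities of Jensen and H\"older, $\sum_{i=1}^{k}\lambda_{i}\EE_{X}a^{i}$ is $(k\sum_{i}\lambda_{i}^{2})$-subgaussian over $P$. The second inequality is Lemma \ref{L:DV}.

(ii): Take the product of the joining with $B$, and let $\phi\in L^{2}(X')$. A white noise $a$ on $X\times B$ generates a factor isomorphic to $B$, so it is independent of $X'$. Thus $\ip{\EE_{X}\phi,\EE_{X}a}=\ip{\phi,a}=0$. Hence $\EE_{X}\phi\perp\cD$, which means that $\EE_{X}\phi=\EE_{P}\phi$.
\end{proof}

If $\eta$ is a bounded function of $\beta$, then $\|\EE_{P}(f_{g}\eta)\|_{2}\le\|\eta\|_{\infty}\|\EE(f_{g}\mid P\vee\sigma(\beta))\|_{2}$. So, by approximation, part (i) recovers the theorem of Hayes and Seward that $X$ is mixing relative to $P$.

Our construction for nonamenable groups depends on the fact that sums of independent Gaussian variables are Gaussian. We do not know which other laws can occur.

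\begin{question}
Let $\Gamma$ be nonamenable. Can the functions $f^{n}$ in Theorem \ref{T:main}(i) always be chosen to take only the values $\pm1$?
\end{question}

\appendix

\section{The Converse in the Amenable Case}

Here we show that for amenable groups hypothesis (a) of Theorem \ref{T:criterion} characterizes zero relative entropy.

\begin{theorem}
Let $\Gamma$ be a countably infinite amenable group, and let $X$, $Y$, $\cH$ and $Z$ be as in Theorem \ref{T:criterion}. Then hypothesis (a) holds if and only if the relative Kolmogorov--Sinai entropy $h(Z\mid Y)$ is zero.
\end{theorem}

\begin{proof}
Assume (a), and let $\alpha$ be a finite $Z$-measurable observable. By \eqref{E:inclosure}, there are observables $\beta$ of arbitrarily small entropy such that $\alpha$ is measurable with respect to $Y\vee B\vee\sG(\beta)$. Since $B$ is independent of $X$, the relative entropy rate of $\alpha$ satisfies
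\[h(\alpha\mid Y)=h(\alpha\mid Y\vee B)\le h(\beta\mid Y\vee B)\le H(\beta).\]
So $h(Z\mid Y)=0$.

Conversely, suppose that $h(Z\mid Y)=0$. Let $f$ be a white noise over $Y$ on $X\times B$, and let $\alpha$ be a finite $Z$-measurable observable. For finite $F\subseteq\Gamma$, put $\alpha^{F}=(\alpha_{g})_{g\in F}$. By Lemma \ref{L:DV},
\[|F|\,\|\EE(f\mid Y\vee\sigma(\alpha))\|_{2}^{2}\le\sum_{g\in F}\|\EE(f_{g}\mid Y\vee\sigma(\alpha^{F}))\|_{2}^{2}\le2H(\alpha^{F}\mid Y).\]
The right side is $o(|F|)$ along a F\o lner sequence, so $\EE(f\mid Y\vee\sigma(\alpha))=0$. As $\alpha$ was arbitrary, $f$ is orthogonal to $L^{2}(Z)$, which contains $\cH$.
\end{proof}

Amenability cannot be dropped. If $\Gamma$ is nonamenable, then $B$ has an extension $X$ of zero Rokhlin entropy \cite[Theorem 1.2]{BowZero}. Let $Y$ be trivial and let $\cH$ consist of one white noise on $X$. Then $\hR(Z\mid Y)=0$, but (a) fails.

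\end{document}
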